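# On the Integration of Infinitesimally Multiplicative Weightings

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the integration problem for infinitesimally multiplicative weightings along arbitrary Lie subalgebroids. To a weighting of the Lie algebroid of $G\rightrightarrows M$ we associate a groupoid of germs, which classifies all multiplicative weightings of $G$ with that derivative. Along a source-connected subgroupoid $H$ there is at most one integration. It exists if and only if a holonomy homomorphism, defined on the fundamental groups of the source fibres of $H$, is trivial. This can fail even when $G$ has compact, simply connected source fibres.

We then reduce the holonomy to a linear representation and a finite sequence of periods, and determine the transitive groupoids along which every weighting integrates. Finally, we show that for weightings in non-positive degrees the weighted deformation algebroid of an integrable Lie algebroid is always integrable.

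## 1. Introduction

The aim of this paper is to determine which weightings of a Lie algebroid come from multiplicative weightings of a given Lie groupoid, and in how many ways.

### 1.1 Background

**1.1.1 Weighted groupoids and algebroids.** A weighting of a manifold $M$ along a submanifold $N$ assigns orders of vanishing to the coordinates normal to $N$. The notion is due to Melrose [Mel] and to Loizides and Meinrenken [LM1]; see [Mei] for a survey. Hudson [Hud] developed the theory of *multiplicative* weightings of a Lie groupoid $G\rightrightarrows M$ along a subgroupoid $H\rightrightarrows N$. He showed that they differentiate to *infinitesimally multiplicative* (IM) weightings of $A=\mathrm{Lie}(G)$ along $B=\mathrm{Lie}(H)$, concentrated in non-positive degrees.

**1.1.2 The integration problem.** If $H$ is $s$-connected and *wide*, meaning that $N=M$, Hudson proved that differentiation is a bijection [Hud, §5.6]. Loizides [Loi] has since given a different proof for $H=M$.

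For general $N$, the weighting of $A$ defines a subalgebroid $Q_A$ of the higher tangent bundle $T_rA$. The main theorem of [Hud, §6.3] integrates the weighting, for $s$-connected $G$ and $H$, under the assumption that $Q_A$ integrates to an $s$-connected subgroupoid of $T_rG$. It is left there as an open problem to find conditions under which this assumption holds.

**1.1.3 Holonomy groupoids.** Our construction follows a pattern that goes back to Pradines [Pra] and Aof and Brown [AB], who obtain holonomy groupoids as quotients of groupoids of germs of bisections. Its universal property is analogous to that of the minimal integral of a subalgebroid of Moerdijk and Mrčun [MM2]; see also [dHL, Zam].

Two further ideas are borrowed. Moving weighted coordinates along $H$ by flows of degree zero is taken from [Hud, §6.3]. Our charts are canonical coordinates of the second kind, long used to construct privileged coordinates [Bel].

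### 1.2 Overview and Summary of Results

Fix $G$, and an IM weighting of $A$ along $B\Rightarrow N$ in non-positive degrees. Section 2 collects the preliminaries.

**1.2.1 Overview of Sections 3 and 4.** We construct a smooth groupoid $\mathscr H\rightrightarrows N$ with Lie algebroid $B$, together with an immersion $\iota:\mathscr H\to G$. It answers the integration problem with no assumption on $H$.

**Theorem** (= Theorem 4.1). *Let $H\subseteq G$ be a Lie subgroupoid with Lie algebroid $B$. The multiplicative weightings of $G$ along $H$ that integrate the weighting of $A$ are in bijection with the smooth morphisms $H\to\mathscr H$ lifting the inclusion.*

For $s$-connected $H$ this becomes an explicit test.

**Theorem** (= Theorem 4.2). *If $H$ is $s$-connected, there is at most one integration. It exists if and only if the holonomy homomorphisms*
$$\mathrm{hol}_n:\pi_1\big(s_H^{-1}(n)\big)\to\iota^{-1}(1_n),\qquad n\in N,$$
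*are trivial.*

In particular, every IM weighting integrates when $H$ is source-simply connected. Hudson's bijection does not extend to all $s$-connected $H$, and it does not help to assume that $G$ is source-simply connected. Example 4.7 gives an integrable weighted Lie algebroid that comes from no weighted Lie groupoid.

**1.2.2 Overview of Section 5.** The holonomy has a linear part, which acts on the cokernel of the graded anchor. We show that the rest consists of periods. Thus the weighting integrates if, over a dense set of units, the linear part is trivial and the source fibres of $H$ have first Betti number zero (Theorem 5.2). For transitive $H$ we obtain the exact condition.

**Theorem** (= Theorem 5.3). *Let $H$ be transitive and $s$-connected. Every IM weighting along $B$, in every ambient groupoid, integrates along $H$ if and only if*

(a) *every representation of $B$ integrates to $H$, and*

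(b) *the first real homology of a source fibre, as a module over the isotropy group, has no non-zero finite-dimensional quotient.*

**1.2.3 Overview of Section 6.** The holonomy disappears on the immersed groupoid $\mathscr H$, which has the following consequence.

**Theorem** (= Theorem 6.1). *If $A$ is integrable, so are the weighted deformation algebroid $\delta_{\mathcal W}(A)$ and the weighted normal algebroid $\nu_{\mathcal W}(A)$.*

## 2. Preliminaries

### 2.1 Weightings

A *weighting* of $M$ along a closed submanifold $N$ is a filtration of the sheaf of functions by ideals $C^\infty_{M,(i)}$ of the following local form. There are coordinates $x_1,\dots,x_m$, of weights $w_a\ge0$, such that $C^\infty_{M,(i)}$ is generated by the monomials $x^\alpha$ with $\alpha\cdot w\ge i$. The coordinates of positive weight cut out $N$.

We say that $f$ has *degree* $i$ if $f\in C^\infty_{M,(i)}$, which is no condition for $i\le 0$. Equivalently, the Taylor coefficients of $f$ along $N$ of weight less than $i$ vanish. A vector field has degree $i$ if it raises degrees by $i$. For $n\in N$, we write $(T_nM)_{(-p)}$ for the span of the $\partial/\partial x_a$ with $w_a\le p$.

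A map is *weighted* if pullback preserves degrees. A germ of a curve $c(\epsilon)$ is a *weighted path* if $x_a(c(\epsilon))=O(\epsilon^{w_a})$ for all $a$. A *weighted submersion* is a weighted map that is a submersion and whose tangent map along $N$ is onto in each filtration degree. We use the following facts from [Hud, §§2.3, 2.7].

- **(W1)** A function has degree $i$ if and only if it is $O(\epsilon^i)$ along every weighted path. A map is weighted if and only if it preserves weighted paths.
- **(W2)** A weighted submersion is a coordinate projection in suitable weighted coordinates. Its fibre product with a weighted map is a weighted submanifold of the product.
- **(W3)** A weighted local diffeomorphism between manifolds with the same weights has weighted local inverses. This follows from (W2) by counting dimensions.
- **(W4)** The flow of a vector field of degree zero is weighted. This includes time-dependent vector fields, since time can be given weight zero.

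### 2.2 Lie groupoids and bisections

In a *smooth groupoid* $G\rightrightarrows M$ we require $M$ to be Hausdorff and second countable, but impose neither condition on $G$. We call $G$ a *Lie groupoid* if it is second countable. The product $g'g$ is defined when $s(g')=t(g)$.

**Lemma 2.1.** *The source fibres of a smooth groupoid are Hausdorff. Their components through the units form an open Lie subgroupoid.*

*Proof.* Let $F=s^{-1}(x)$. The map $(g,g')\mapsto g^{-1}g'$ is continuous on the closed subset $\{t(g)=t(g')\}$ of $F\times F$. The diagonal is the preimage of the closed point $1_x$, so it is closed.

The components through the units form the subgroupoid generated by any open neighbourhood of $M$ with connected source fibres. We may take this neighbourhood to be a countable union of charts. Since multiplication is an open map, the subgroupoid is open and second countable. ∎

We take $A=\ker(Ts)|_M$, with anchor $\mathsf a=Tt$, and write $\sigma^R$ for the right-invariant extension of a section $\sigma$. The left-invariant convention of [Hud] leads to the same weightings [Hud, §5.5].

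A *local bisection* is a local section $S$ of $s$ such that $\psi_S=t\circ S$ is a diffeomorphism onto an open set. We put
$$(S'S)(x)=S'(\psi_Sx)\,S(x),\qquad L_S(g)=S(t(g))\,g,\qquad R_S(g)=g\,S(\psi_S^{-1}s(g)).$$
The map $R_S$ preserves each $\sigma^R$, and $(L_S)_*\sigma^R=(\mathrm{Ad}_S\sigma)^R$ defines $\mathrm{Ad}_S$. For a time-dependent section $\sigma_\tau$, the flow of $\sigma_\tau^R$ has the form $L_{S_\tau}$. We call $S_\tau$ the bisection *generated* by $\sigma_\tau$.

We also use Lie's first two theorems [MM1]. An $s$-connected Lie groupoid $H$ has a source-simply connected cover $q:\widetilde H\to H$, which is a local diffeomorphism. Every morphism $\mathrm{Lie}(H)\to\mathrm{Lie}(G)$ integrates uniquely to $\widetilde H\to G$.

### 2.3 Weighted Lie algebroids

Let $M$ be weighted along $N$. A linear weighting of $A$ *in non-positive degrees* is a filtration of the sheaf of sections of the local form
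$$\Gamma(A)_{(i)}=\sum_{b=1}^k C^\infty_{M,(i+v_b)}\,e_b,\qquad v_b\ge 0,$$
for a local frame $e_1,\dots,e_k$, called a *weighted frame*. It is IM if $\mathsf a$ preserves degrees and $[\Gamma(A)_{(i)},\Gamma(A)_{(j)}]\subseteq\Gamma(A)_{(i+j)}$.

For $n\in N$, let $(A_n)_{(-p)}$ be the span of the $e_b(n)$ with $v_b\le p$. The spaces $(A_n)_{(0)}$ form the subalgebroid $B\Rightarrow N$, and restriction $\Gamma(A)_{(0)}\to\Gamma(B)$ is onto. *All IM weightings below are in non-positive degrees unless we say otherwise.*

**Definition 2.2.** A germ $S$ of a local bisection at a point of $N$ is *normalizing* if $\psi_S$ is a weighted isomorphism and $\mathrm{Ad}_S$ carries $\Gamma(A)_{(i)}$ onto $\Gamma(A)_{(i)}$ for all $i$.

Products and inverses of normalizing bisections are normalizing.

**Lemma 2.3.** *The bisections generated by time-dependent sections of degree zero are normalizing.*

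*Proof.* The map $\psi_{S_\tau}$ is the flow of $\mathsf a(\sigma_\tau)$, so (W4) applies. Write $[\sigma_\tau,e_b]=\sum_c\kappa_{bc}e_c$, and let $p_b$ be the fibre coordinates dual to $e_b$. Then $\mathrm{Ad}_{S_\tau}$ is the flow of the linear vector field
$$\mathsf a(\sigma_\tau)-\sum_{b,c}\kappa_{bc}\,p_b\,\frac{\partial}{\partial p_c}$$
on $A$. Give $p_b$ weight $v_b$. Since $\kappa_{bc}$ has degree $v_c-v_b$, this vector field has degree zero. By (W4), the $(b,c)$ matrix entries of its flow, and of the inverse flow, have degree $v_c-v_b$. This is the required condition. ∎

### 2.4 Multiplicative weightings along immersions

A *germ of a weighting* at $g\in G$ is the germ of a weighting of a neighbourhood of $g$, along a submanifold through $g$.

An *integral of $B$* is a smooth groupoid $H\rightrightarrows N$ with a morphism $j:H\to G$ that covers $N\subseteq M$ and identifies $\mathrm{Lie}(H)$ with $B$. The map $j$ is then an immersion.

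**Definition 2.4.** A *weighting of $G$ along $j$* is a family of germs $W_h$ at $j(h)$, for $h\in H$, with the following property. Each point of $H$ has a neighbourhood $Z$, embedded by $j$, such that the $W_h$ with $h\in Z$ are the germs of a single weighting along $j(Z)$. It is *multiplicative* if

(a) $M$ is a weighted submanifold for each $W_{1_n}$,

(b) $s$ is a weighted submersion for each $W_h$,

(c) multiplication is weighted from $(W_{h'},W_h)$ to $W_{h'h}$, and

(d) inversion is weighted from $W_h$ to $W_{h^{-1}}$.

It *integrates* the weighting of $A$ if it induces the given weighting of $M$, and a germ of a section $\sigma$ at $n$ has degree $i$ exactly when $\sigma^R$ has degree $i$ for $W_{1_n}$.

For a closed embedded subgroupoid these are the definitions of [Hud, §§4.2, 5.5]. It makes no difference whether the degree of $\sigma^R$ is tested at the units or along all of $H$; see the proof of Theorem 4.1.

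## 3. The Groupoid of Weighted Germs

In this section we find the germs of weightings on $G$ that are compatible with the weighting of $A$, and show how to multiply them.

### 3.1 Adapted germs

**Definition 3.1.** A germ of a weighting on $G$ is *adapted* if

(a) its weights are $v_1,\dots,v_k,w_1,\dots,w_m$,

(b) $s$ is a weighted submersion and $t$ is weighted, and

(c) $\sigma^R$ has degree $i$ whenever $\sigma\in\Gamma(A)_{(i)}$.

Choose a weighted frame $e_b$. Let $\mathbb R^k$ have coordinates $u_b$ of weights $v_b$, and let $\mathbb R^k_0$ be the subspace on which the coordinates of positive weight vanish. For small $u$, put
$$\Sigma_u=\exp(u_1e_1)\cdots\exp(u_ke_k),\qquad \phi^u=L_{\Sigma_u},$$
where $\exp(u_be_b)$ is the bisection generated by $u_be_b$ at time one. For any adapted germ, $u_be_b^R$ has degree zero on $\mathbb R^k\times G$. By (W4),
$$(u,g)\mapsto\phi^u(g)\quad\text{and}\quad(u,g)\mapsto(\phi^u)^{-1}(g)\quad\text{are weighted.}\tag{3.1}$$

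Let $T$ be a germ at $n\in N$ of a section of $s$ such that $t\circ T$ is weighted. Using a frame near $t(T(n))$, define
$$\Phi_T(u,x)=\phi^u(T(x)).$$
This is a diffeomorphism from a neighbourhood of $(0,n)$ in $\mathbb R^k\times M$ onto a neighbourhood of $T(n)$. Let $W_T$ be the germ at $T(n)$ of the image of the product weighting. For the unit section we write $\Phi_1$ and $W_1$.

**Lemma 3.2.** (a) *The germ $W_T$ is adapted, and $T$ is weighted for it.*

(b) *It is the only adapted germ at $T(n)$ for which $T$ is weighted. In particular, it does not depend on the frame.*

*Proof.* (a) The map $s\circ\Phi_T$ is the projection to $M$, and $T=\Phi_T(0,\cdot)$.

Regard $\mathbb R^k\times A$ as the Lie algebroid of $\mathbb R^k\times G\rightrightarrows\mathbb R^k\times M$. It has an IM weighting with weighted frame $e_b$, and the sections $u_be_b$ have degree zero. Lemma 2.3, applied to this groupoid, has two consequences. First, $t\circ\Phi_T$ is weighted. Second, the section
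$$\mathrm{Ad}_{\exp(u_1e_1)\cdots\exp(u_{b-1}e_{b-1})}\,e_b$$
has degree $-v_b$ over $\mathbb R^k\times M$. The right-invariant extension of this section, evaluated at $\Phi_T(u,x)$, is $\partial\Phi_T/\partial u_b$. Hence, in the chart $\Phi_T$,
$$\frac{\partial}{\partial u_b}=\sum_c f_{bc}(u,x)\,e_c^R,$$
where $f_{bc}$ has degree $v_c-v_b$ and $f_{bc}(0,x)=\delta_{bc}$.

Each term of the minor obtained by deleting row $b$ and column $c$ has degree $v_b-v_c$. By Cramer's rule, $(f^{-1})_{cb}$ has degree $v_b-v_c$, and so $e_c^R$ has degree $-v_c$. Condition (c) follows, because $(\chi\sigma)^R=(t^*\chi)\,\sigma^R$ and $t$ is weighted.

(b) Let $W$ be another such germ. By (3.1), $\Phi_T$ is a weighted map into $W$. By (W3), it is a weighted isomorphism. ∎

### 3.2 The groupoid structure

Let $S$ be normalizing. Then $L_S$ and $R_S$ take adapted germs to adapted germs, since
$$sL_S=s,\qquad tL_S=\psi_St,\qquad sR_S=\psi_S^{-1}s,\qquad tR_S=t,$$
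and both maps preserve the filtration of the right-invariant vector fields. For composable normalizing bisections, Lemma 3.2(b) gives
$$L_{S'}W_S=W_{S'S}=R_SW_{S'}.\tag{3.2}$$

**Definition 3.3.** Let $\mathscr H$ be the set of germs $W_S$ with $S$ normalizing. Let $\iota:\mathscr H\to G$ send a germ to its base point, and define $W_{S'}\cdot W_S=W_{S'S}$.

By the first equality in (3.2), the product depends on $S$ only through $W_S$. By the second, it depends on $S'$ only through $W_{S'}$. Thus $\mathscr H$ is a groupoid over $N$, with units $W_1$, and $\iota$ is a morphism.

**Theorem 3.4.** *The groupoid $\mathscr H$ has a natural smooth structure for which $\iota$ is an integral of $B$. The tautological family of germs is a multiplicative weighting along $\iota$, and it integrates the weighting of $A$.*

*Proof. Charts.* The representative of $W_S$ defined by $\Phi_S$ is a weighting along
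$$Z=\{\Phi_S(u,n'):u\in\mathbb R^k_0,\ n'\in N\}.$$
For $u\in\mathbb R^k_0$, the bisection $\Sigma_uS=\Phi_S(u,\cdot)$ is normalizing by Lemma 2.3, and it is weighted for this representative. By Lemma 3.2(b), the germ of the representative at $\Phi_S(u,n')$ is $W_{\Sigma_uS}$. Taking germs therefore defines an injection $Z\to\mathscr H$, which we use as a chart.

Two weightings with the same germ at a point agree near that point. Hence these charts are compatible, $\iota$ is an immersion, and the tautological family is a weighting along $\iota$.

*Smoothness.* For small $u\in\mathbb R^k_0$, the map $\phi^u$ preserves any given adapted representative, by (W4). The formulas
$$W_{\Sigma_uS'}\cdot W=\phi^uL_{S'}W,\qquad (W_{\Sigma_uS})^{-1}=L_{S^{-1}}(\phi^u)^{-1}W_1$$
then show that products and inverses of nearby elements lie in a common chart. In these charts, the structure maps are restrictions of those of $G$. The source map is $(u,n')\mapsto n'$, a submersion. The Lie algebroid is spanned by the $e_b|_N$ with $v_b=0$, so it is $B$.

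*Multiplicativity.* Conditions (a) and (b) of Definition 2.4 are visible in the charts $\Phi_1$ and $\Phi_S$. The map $(u,g)\mapsto(\Phi_{S'}(u,t(g)),g)$ is a weighted isomorphism onto an open set of composable pairs. In this parametrization, multiplication is
$$(u,g)\mapsto\phi^u(L_{S'}g),$$
which is weighted by (3.1) and (3.2). For $g=\Phi_S(u,x)$, right invariance gives $(\phi^u)^{-1}(1_{t(g)})=S(x)g^{-1}$. Therefore
$$g^{-1}=L_{S^{-1}}(\phi^u)^{-1}(1_{t(g)}),$$
and inversion is weighted for the same reasons.

*Differentiation.* If $\sigma$ has degree $i$, so does $\sigma^R$. Conversely, let $\sigma=\sum\chi_be_b$. In the chart $\Phi_1$ we have $\chi_b=(\sigma^Ru_b)|_M$. If $\sigma^R$ has degree $i$, then $\chi_b$ has degree $i+v_b$, so $\sigma$ has degree $i$. ∎

We write $H_{\mathcal W}$ for the $s$-connected component of $\mathscr H$. It is a Lie groupoid by Lemma 2.1.

## 4. Integration of Lie Algebroid Weightings – the General Case

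We now show that every integration is pulled back from $\mathscr H$, and turn this into a test on loops.

### 4.1 The classification theorem

**Theorem 4.1.** *Let $j:H\to G$ be an integral of $B$. The multiplicative weightings along $j$ that integrate the weighting of $A$ are in bijection with the smooth morphisms $\lambda:H\to\mathscr H$ satisfying $\iota\circ\lambda=j$. The bijection is given by $W_h=\lambda(h)$.*

*Proof.* Any such $\lambda$ is an immersion between manifolds of the same dimension, hence a local diffeomorphism. By Theorem 3.4, the germs $\lambda(h)$ form a weighting with the required properties.

Conversely, let $(W_h)$ be such a weighting. We show in three steps that $W_h\in\mathscr H$.

*Step 1: the weights at a unit.* Choose weighted submersion coordinates $(y_b,x_a)$ for $s$ near $1_n$, and let $v_b'$ be the weight of $y_b$. Replacing $y_b$ by $y_b-s^*(y_b|_M)$, we may assume that $M=\{y=0\}$. Put $e_b'=\partial/\partial y_b|_M$.

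Let $z_b(\tau,x)$ be the arrow with source $x$, with $y_b=\tau$, and with the other $y$-coordinates zero. The map $(\tau,g)\mapsto z_b(\tau,t(g))\,g$ is weighted when $\tau$ has weight $v_b'$. Differentiating at $\tau=0$ shows that $(e_b')^R$ has degree $-v_b'$. On the other hand, if $\sigma=\sum\chi_be_b'$ has degree $i$, then $\chi_b=(\sigma^Ry_b)|_M$ has degree $i+v_b'$.

Thus $e_b'$ is a weighted frame, and the $v'_b$ are the $v_b$ up to order. So $W_{1_n}$ is adapted.

*Step 2: a weighted bisection through $j(h)$.* Both $s$ and $t$ are weighted submersions for $W_h$. The kernels of $\mathrm{gr}(Ts)$ and $\mathrm{gr}(Tt)$ at $j(h)$ therefore have the same graded dimensions, and admit a common graded complement. In submersion coordinates for $s$ centred at $j(h)$, this complement is a graph
$$y_b=\sum_{a:\ w_a=\mathrm{wt}(y_b)}\beta_{ba}x_a.$$
The same formula defines a weighted section $S$ of $s$. Since $\mathrm{gr}(T\psi_S)$ is invertible, $\psi_S$ is a weighted isomorphism by (W3).

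*Step 3: translation.* By conditions (c) and (d) of Definition 2.4, we have
$$L_SW_{h_0}=W_{hh_0},\qquad R_SW_{h_0}=W_{h_0h}\tag{4.1}$$
whenever the products are defined.

Apply the second identity with $h_0=1_{t(h)}$. It shows that $W_h$ is adapted, and that $\sigma^R$ has degree $i$ for $W_h$ exactly when $\sigma$ has degree $i$ near $t(h)$. The first identity, with $h_0=1_{s(h)}$, then shows that $S$ is normalizing. By Lemma 3.2(b), $W_h=W_S\in\mathscr H$.

The map $h\mapsto W_h$ is smooth by the definition of the charts. It is a morphism by (3.2) and (4.1). ∎

### 4.2 The holonomy of a weighting

Suppose now that $H$ is $s$-connected. Let $\Pi$ be the kernel of $q:\widetilde H\to H$, so that $\Pi_n=\pi_1(s_H^{-1}(n),1_n)$. The identity of $B$ integrates to a local diffeomorphism $\widetilde\lambda:\widetilde H\to H_{\mathcal W}$. By uniqueness of integration, $\iota\widetilde\lambda=jq$. The *holonomy* is the homomorphism
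$$\mathrm{hol}_n=\widetilde\lambda|_{\Pi_n}:\Pi_n\to\iota^{-1}(1_n).$$

**Theorem 4.2.** *Let $j:H\to G$ be an $s$-connected integral of $B$.*

(a) *At most one multiplicative weighting along $j$ integrates the weighting of $A$. It exists if and only if $\mathrm{hol}_n$ is trivial for all $n\in N$.*

(b) *Let $\gamma$ be a smooth loop in $s_H^{-1}(n)$ based at $1_n$. Choose a time-dependent section $\sigma_\tau\in\Gamma(A)_{(0)}$ such that $\gamma$ is an integral curve of $(\sigma_\tau|_N)^R$, and let $S$ be the bisection it generates at time one. Then $\mathrm{hol}_n[\gamma]=W_S$. If we write*
$$S(x)=\Phi_1(u(x),x),$$
*then $\mathrm{hol}_n[\gamma]$ is trivial if and only if each $u_b(x)$ has degree $v_b$ near $n$.*

*Proof.* (a) A morphism $\lambda$ as in Theorem 4.1 induces the identity of $B$. Hence $\lambda q=\widetilde\lambda$, which determines $\lambda$. Since $q$ is a surjective local diffeomorphism, $\lambda$ exists exactly when $\widetilde\lambda$ is trivial on $\Pi$.

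(b) A section $\sigma_\tau$ exists because $\Gamma(A)_{(0)}\to\Gamma(B)$ is onto. For short times, the flow of $\sigma_\tau^R$ preserves any adapted representative. Therefore $\tau\mapsto W_{S_\tau}=L_{S_\tau}W_1$ is a smooth curve in the source fibre of $\mathscr H$ at $n$. It is the integral curve of $(\sigma_\tau|_N)^R$ starting at the unit.

The image under $\widetilde\lambda$ of the lift of $\gamma$ is another such integral curve. The fibre is Hausdorff, so the two agree, and $\mathrm{hol}_n[\gamma]=W_S$. By Lemma 3.2(b), $W_S=W_1$ exactly when $S$ is weighted for $W_1$. This is the stated condition on $u$. ∎

**Lemma 4.3.** *Let $W\in\mathrm{hol}_n(\Pi_n)$. Near $1_n$, the germs $W$ and $W_1$ are weightings along the same submanifold. For $n'\in N$ near $n$, the germ at $1_{n'}$ of a representative of $W$ belongs to $\mathrm{hol}_{n'}(\Pi_{n'})$.*

*Proof.* Write $W=\widetilde\lambda(\gamma)$ with $\gamma\in\Pi_n$. A small neighbourhood of $\gamma$ in $\widetilde H$ is mapped by $\widetilde\lambda$ onto a chart around $W$. It is mapped by $q$ onto a neighbourhood of $1_n$ in $H$. Both claims follow from $\iota\widetilde\lambda=jq$. ∎

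**Corollary 4.4.** *The weighting integrates uniquely along an $s$-connected $H$ in each of the following cases:*

(a) *$H$ is source-simply connected;*

(b) *every positive weight $w_a$ of $M$ satisfies $w_a\ge\max_bv_b$.*

*Proof.* Case (a) is immediate. By Lemma 4.3, the functions $u_b(x)$ with $v_b>0$ in Theorem 4.2(b) vanish on $N$. In case (b), they therefore have degree $v_b$. ∎

If $N=M$ there are no positive weights $w_a$. So case (b) contains the wide integration theorem of [Hud].

### 4.3 Examples

**Lemma 4.5.** *Let $N\subseteq M$ be a closed submanifold with vanishing ideal $\mathcal I$, and weight $M$ by the powers of $\mathcal I$. Let $C\subseteq A$ be a wide subalgebroid with $\mathsf a(C|_N)\subseteq TN$, and let $r\ge1$. Then*
$$\Gamma(A)_{(i)}=\mathcal I^{\,i}\,\Gamma(C)+\mathcal I^{\,i+r}\,\Gamma(A)$$
*is an IM weighting along $C|_N$. Here $\mathcal I^i=C^\infty_M$ for $i\le0$.*

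*Proof.* Extend a frame of $C$, with $v_b=0$, by sections with $v_b=r$. By the Leibniz rule, it suffices to check the conditions on this frame. The anchors of sections of $C$ have degree zero, and all vector fields have degree $-1$. The space $\Gamma(C)$ is closed under brackets, and all sections have degree $-r$. ∎

**Example 4.6.** Let $G=\mathrm{Pair}(M)$, let $C$ be a foliation with a closed embedded leaf $N$, and let $H=\mathrm{Pair}(N)$. Use the coordinate frame of a foliation chart, with transverse coordinates $y$ vanishing on $N$. Then $\Phi_1(u,x)=(x+u,x)$.

Take $\sigma_\tau\in\Gamma(C)$ in Theorem 4.2(b). The transverse part of $u(x)$ is $\eta_\gamma(y)-y$, where $\eta_\gamma$ is the holonomy of the leaf along $\gamma$. So the weighting integrates if and only if $\eta_\gamma(y)=y+O(|y|^r)$ for every loop $\gamma$. In particular, the obstruction can first appear at any order.

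**Example 4.7.** Let $G=\mathbb R\times K\rightrightarrows\mathbb R$ be the trivial bundle of groups with fibre $K=SU(2)\times SU(2)$, and let $N=\{0\}$. Put
$$\xi=(\mathrm{diag}(i,-i),0),\qquad \zeta=(0,\mathrm{diag}(i,-i)).$$
Let $C$ be spanned by $e_1=\xi+x\zeta$, and take $r=2$. Then $B=\mathbb R\xi$ is the Lie algebra of a closed circle subgroup $H$. The loop $\exp(2\pi\tau\xi)$ gives the bisection
$$S(x)=\exp\big(2\pi(\xi+x\zeta)\big)=\exp(2\pi x\zeta).$$
In a weighted frame with $e_2=\zeta$ we have $v_2=2$ and $u_2(x)=2\pi x$. The holonomy is therefore non-trivial, although $G$ has compact, simply connected source fibres. (Compare the torus bundle of varying slope in [MM2, §2].)

Any other integration $G'$ of $A$ receives a morphism from $G$ inducing the identity of $A$. The formula for $S$ therefore holds in $G'$ too, and the loop closes up in any subgroupoid with Lie algebroid $B$. Hence no multiplicative weighting along a subgroupoid, of any Lie groupoid, differentiates to this weighted Lie algebroid.

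**Example 4.8.** Uniqueness fails if $H$ is not $s$-connected. Let $G=\mathbb R\times\mathbb R$ be the trivial bundle of groups, with base coordinate $x$ of weight 1 and with $\partial/\partial y$ of degree $-2$. Then $\mathscr H$ is the discrete group of 1-jets at $0$ of sections of $G$.

The integrations along $H=\{0\}\times\mathbb Z$ are parametrized by $\beta\in\mathbb R$. At the point $(0,l)$, the function $y-l-l\beta x$ is given weight 2.

## 5. Linear Holonomy and Periods

Throughout this section $H$ is an $s$-connected integral of $B$. We show that the holonomy is controlled by a representation and by the first homology of the source fibres.

### 5.1 The linear holonomy

For $n\in N$ and $p\ge1$, let
$$E_n^p=\frac{(T_nM)_{(-p)}}{(T_nM)_{(-p+1)}+\mathsf a\big((A_n)_{(-p)}\big)},\qquad E_n=\bigoplus_{p\ge1}E_n^p.$$
For normalizing $S$, the tangent map $T\psi_S$ induces an isomorphism $E_n\to E_{\psi_S(n)}$.

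Suppose that $W_S=W_1$. Then $S(x)=\Phi_1(u(x),x)$, where $u(n)=0$ and $u_b$ has degree $v_b$. Hence
$$T_n\psi_S(X)=X+\sum_b du_b(X)\,\mathsf a(e_b(n)).$$
For $X\in(T_nM)_{(-p)}$, only the terms with $v_b\le p$ contribute. So $S$ acts trivially on $E_n$, and we obtain an action $\rho$ of $\mathscr H$ on the spaces $E_n$. We call $\rho\circ\mathrm{hol}_n$ the *linear holonomy*. It is trivial whenever the weighting integrates.

The isotropy group $\widetilde H_n$ acts on $\Pi_n$ by conjugation. This induces an action on $H_1(s_H^{-1}(n);\mathbb R)=\Pi_n^{\mathrm{ab}}\otimes\mathbb R$, which factors through $H_n$.

**Definition 5.1.** We say that $H$ has *no periods* at $n$ if this module has no non-zero finite-dimensional quotient.

If the first Betti number of $s_H^{-1}(n)$ is finite, the condition says that it is zero.

### 5.2 A vanishing theorem

**Theorem 5.2.** *Suppose that, for a dense set of $n\in N$, the linear holonomy at $n$ is trivial and $H$ has no periods at $n$. Then the weighting of $A$ integrates along $H$.*

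The idea is to compare $W\in\mathrm{hol}_n(\Pi_n)$ with $W_1$ along paths, one order at a time. At each order, the discrepancy turns out to be additive in $W$.

*Proof.* Fix $n$ in the dense set. Put $\Lambda=\mathrm{hol}_n(\Pi_n)$, and use the coordinates $(u,x)$ given by $\Phi_1$. In Steps 1–5, all paths in $G$ start at $1_n$ and all paths in $M$ start at $n$.

Call a path $g$ *$p$-good* if $s\circ g$ is weighted and $u_b(g(\epsilon))=O(\epsilon^{\min(p,v_b)})$ for all $b$. We prove the following by induction on $p\geq 1$:

$(*_p)$ every path that is weighted for some $W\in\Lambda$ is $p$-good.

The case $p=1$ holds because $u(1_n)=0$. Assume $(*_p)$.

*Step 1: the defect of a path.* For a $p$-good path $g$, write $u(g)=\bar u+\epsilon^p\xi$, where $\bar u$ contains the components with $v_b\le p$ and $\xi$ contains the others. The path $\bar g=\Phi_1(\bar u,s\circ g)$ is weighted for $W_1$. Put
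$$D(g)=\sum_{v_b>p}\xi_b(0)\,e_b(n)\ \in\ A_n/(A_n)_{(-p)}.$$
Then $g$ is $(p+1)$-good exactly when $D(g)=0$.

Let $\mu(u',u,x)$ be the $u$-coordinate of $\phi^{u'}\Phi_1(u,x)$. By (3.1), $\mu_b$ has degree $v_b$. Also $\mu(u',0,x)=u'$ and $\mu(0,u,x)=u$. For composable $p$-good paths $g'$ and $g$, it follows that
$$u(g'g)=\mu(\bar u',\bar u,s\circ g)+\epsilon^p\big(\xi'(0)+\xi(0)\big)+O(\epsilon^{p+1}).$$
The $b$-th component of the first term is $O(\epsilon^{v_b})$. Hence $g'g$ is $p$-good, and
$$D(g'g)=D(g')+D(g).\tag{5.1}$$

*Step 2: a cocycle.* Let $W=W_S\in\Lambda$, and let $c$ be a weighted path in $M$. Put $P_W(c)=D(g)$, where $g$ is any $W$-weighted path with $s\circ g=c$, for example $S\circ c$. If $g_1$ and $g_2$ are two choices, then $g_2g_1^{-1}$ is $W_1$-weighted by Theorem 3.4. So $P_W$ is well defined by (5.1).

In the same way, for every such $g$ and every $W'\in\Lambda$,
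$$P_{W'W}(c)=P_{W'}(t\circ g)+P_W(c).\tag{5.2}$$
Taking $W=W_1$ gives
$$P_{W'}(t\circ g)=P_{W'}(s\circ g)\qquad\text{for $W_1$-weighted } g.\tag{5.3}$$

*Step 3: the linear part.* For $X\in(T_nM)_{(-p)}$, put
$$\ell_W(X)=P_W(n+\epsilon^pX)=\sum_{v_b>p}d_n(u_b\circ S)(X)\,e_b(n).$$
If two weighted paths satisfy $c_2=c_1+\epsilon^pX+O(\epsilon^{p+1})$, then $X\in(T_nM)_{(-p)}$ and
$$P_W(c_2)=P_W(c_1)+\ell_W(X).\tag{5.4}$$

The linear map $\ell_W$ vanishes on $(T_nM)_{(-p+1)}$. For $p=1$ this follows from Lemma 4.3. For $p>1$ it follows by applying $(*_p)$ to the path $S(n+\epsilon^{p-1}X)$.

It also vanishes on $\mathsf a(e_b(n))$ when $v_b\le p$. To see this, apply (5.3) to the path $\exp(\epsilon^pe_b)(n)$.

Thus $\ell_W$ is defined on $E_n^p$. Taking $c=n+\epsilon^pX$ and $g=S\circ c$ in (5.2), we find
$$\ell_{W'W}=\ell_{W'}\circ\rho(W)+\ell_W.\tag{5.5}$$

*Step 4: equivariance.* Let $W_K$ be the image under $\widetilde\lambda$ of an element of $\widetilde H_n$. The map $C_K=L_KR_{K^{-1}}$ takes $W$ to $W_KWW_K^{-1}$, and in particular preserves $W_1$. It covers $\psi_K$, and its derivative on $A_n$ is $\mathrm{Ad}_K$. Comparing $C_Kg$ with $C_K\bar g$ gives $D(C_Kg)=\mathrm{Ad}_KD(g)$. Therefore
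$$P_{W_KWW_K^{-1}}(\psi_K\circ c)=\mathrm{Ad}_KP_W(c),\qquad \ell_{W_KWW_K^{-1}}(T\psi_KX)=\mathrm{Ad}_K\ell_W(X).\tag{5.6}$$

*Step 5: vanishing.* The linear holonomy is trivial, so (5.5) says that $\gamma\mapsto\ell_{\mathrm{hol}(\gamma)}$ is additive. It extends to a linear map from $H_1(s_H^{-1}(n);\mathbb R)$ to a finite-dimensional space. By (5.6), its kernel is a submodule. Since $H$ has no periods at $n$, all the $\ell_W$ vanish.

Now let $g$ be $W$-weighted, with $s\circ g=c$. The weighted paths $t\circ g$ and $t\circ\bar g$ agree modulo $\epsilon^p$. By (5.4) and (5.3),
$$P_{W'}(t\circ g)=P_{W'}(t\circ\bar g)=P_{W'}(c).$$
So (5.2) says that $\gamma\mapsto P_{\mathrm{hol}(\gamma)}$ is additive. Its values are polynomials of degree at most $p$ in the $p$-jet of $c$, and these form a finite-dimensional space. By (5.6) and the same argument, all the $P_W$ vanish. This proves $(*_{p+1})$.

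Taking $p\ge\max_b v_b$, we conclude that every path at $1_n$ that is weighted for an element of $\Lambda$ is weighted for $W_1$.

*Step 6: from the dense set to all of $N$.* Let $n\in N$ be arbitrary, and let $W=W_S\in\mathrm{hol}_n(\Pi_n)$. By Lemma 4.3, the units over $N$ near $n$ have the form $\Phi_S(\chi(n'),n')$ for a smooth function $\chi$ with values in $\mathbb R_0^k$. Extend $\chi$ to a neighbourhood of $n$ in $M$, and put $T(x)=\Phi_S(\chi(x),x)$. This is a $W$-weighted section with $T(n')=1_{n'}$ for $n'\in N$.

Let $n'$ be a nearby point of the dense set. By Lemma 4.3 and Step 5, we have $u_b(T(c(\epsilon)))=O(\epsilon^{v_b})$ for every weighted path $c$ at $n'$. So the Taylor coefficients of $u_b\circ T$ of weight less than $v_b$ vanish at $n'$. By continuity, they vanish on $N$ near $n$.

Hence $T$ is weighted for both $W$ and $W_1$. Lemma 3.2(b) gives $W=W_1$, and Theorem 4.2 completes the proof. ∎

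### 5.3 The transitive case

**Theorem 5.3.** *Let $H\rightrightarrows N$ be a transitive, $s$-connected Lie groupoid with Lie algebroid $B$. The following are equivalent.*

(a) *For every Lie groupoid $G$ containing $H$ as a closed subgroupoid, every IM weighting of $\mathrm{Lie}(G)$ along $B$ integrates along $H$.*

(b) *The same holds for IM weightings with all $v_b,w_a\le2$.*

(c) *Every finite-rank representation of $B$ integrates to $H$, and $H$ has no periods.*

*Proof that (c) implies (a).* By transitivity, the spaces $E_n$ have constant dimension and form a vector bundle. Then $\rho\circ\widetilde\lambda$ is a smooth representation of $\widetilde H$. The corresponding representation of $B$ integrates to $H$, so $\rho\circ\widetilde\lambda$ factors through $q$. The linear holonomy is therefore trivial, and Theorem 5.2 applies. ∎

*Proof that (b) implies (c).* Let $V\to N$ be a representation of $B$. Take $M=V$ and the pullback groupoid
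$$G=V\times_NH\times_NV\rightrightarrows V,$$
which contains $H$ as a closed subgroupoid over the zero section. The linear vector fields of the representation define a wide subalgebroid $C\subseteq\mathrm{Lie}(G)$, tangent to $N$, with $C|_N=B$. Apply Lemma 4.5 with $r=2$.

Here $(A_n)_{(-1)}=B_n$, so $E_n=V_n$. Choosing $\sigma_\tau$ in Theorem 4.2(b) to be the lift to $C$ of a section of $B$ shows that the linear holonomy is the monodromy of $V$. By (b) it is trivial, so the representation of $\widetilde H$ on $V$ descends to $H$.

Next, suppose that $H_1(s_H^{-1}(n);\mathbb R)$ has a non-zero finite-dimensional quotient module $V_n$. The identity component of $\widetilde H_n$ acts trivially on the discrete group $\Pi_n$, so the action on $V_n$ is smooth. Passing to associated bundles, we obtain a representation $V$ of $H$ and a non-zero, smooth, $\widetilde H$-equivariant homomorphism $\theta:\Pi\to V$.

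Consider $(V\rtimes\widetilde H)\times\mathbb R\rightrightarrows N\times\mathbb R$. By equivariance, and because $\Pi$ acts trivially on $V$, the arrows
$$(x\,\theta(\gamma),\ \gamma,\ x),\qquad\gamma\in\Pi,\ x\in\mathbb R,$$
form a normal bundle of discrete subgroups. The quotient $G$ is an affine bundle over $H\times\mathbb R$, and is a Lie groupoid with Lie algebroid $(V\rtimes B)\times\mathbb R$. It contains $H$ as a closed subgroupoid over $x=0$.

Apply Lemma 4.5 with $C=B\times\mathbb R$ and $r=2$. Choosing $\sigma_\tau\in\Gamma(B)$ independent of $x$, the bisection associated to $\gamma\in\Pi_n$ satisfies
$$S(n,x)=[0,\gamma,x]=[-x\,\theta(\gamma),1_n,x].$$
The $V$-coordinates have weight 2, but $x\,\theta(\gamma)$ is not $O(x^2)$ when $\theta(\gamma)\ne0$. By Theorem 4.2 the weighting does not integrate, contradicting (b). ∎

Since (a) trivially implies (b), the theorem is proved.

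**Examples 5.4.** For a connected Lie group, having no periods means that $\pi_1(H)$ is finite.

(a) Every IM weighting integrates along $SL_3(\mathbb R)$, although it is not simply connected. Its fundamental group is $\mathbb Z/2$, and representations of its Lie algebra integrate because $SL_3(\mathbb C)$ is simply connected.

(b) Along $SO(3)$ there are IM weightings that do not integrate, coming from the spin representation.

(c) Along $SL_2(\mathbb R)$ there are IM weightings that do not integrate, coming from periods, although all finite-dimensional representations of its Lie algebra integrate.

## 6. The Weighted Deformation Groupoid

A weighted Lie algebroid has a weighted deformation algebroid $\delta_{\mathcal W}(A)\Rightarrow\delta_{\mathcal W}(M,N)$. It is a family over $\mathbb R$ with general fibre $A$ and special fibre $\nu_{\mathcal W}(A)$ [Hud, §5.4]. To integrate it, we deform $G$ along the immersion $H_{\mathcal W}\to G$, as Hilsum and Skandalis [HS] did in the unweighted setting.

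**Theorem 6.1.** *Let $A$ be an integrable Lie algebroid with an IM weighting in non-positive degrees. Then $\delta_{\mathcal W}(A)$ and $\nu_{\mathcal W}(A)$ are integrable.*

*Proof.* Let $G$ integrate $A$. Cover $H_{\mathcal W}$ by countably many charts $Z$, each given by a weighting of an open set $U\subseteq G$. Glue the deformation spaces
$$\delta_{\mathcal W}(U,Z)=\nu_{\mathcal W}(U,Z)\sqcup(U\times\mathbb R^\times)$$
to $G\times\mathbb R^\times$ along $U\times\mathbb R^\times$. Also identify the weighted normal bundles over the overlaps of the charts in $H_{\mathcal W}$. The weightings agree near these overlaps, so all identifications are diffeomorphisms between open sets. The result is a second countable, possibly non-Hausdorff manifold $\delta_{\mathcal W}(G,H_{\mathcal W})$.

The functor $\delta_{\mathcal W}$ takes weighted maps to smooth maps and weighted submersions to submersions, and it preserves fibre products along weighted submersions [Hud, §2.5]. These statements are local. By Theorem 3.4, applying them to the structure maps makes $\delta_{\mathcal W}(G,H_{\mathcal W})$ a Lie groupoid over $\delta_{\mathcal W}(M,N)$. Its source fibres are Hausdorff by Lemma 2.1.

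Let $z$ be the deformation parameter. In the chart $\Phi_1$, the vector fields $z^{v_b}\partial/\partial u_b$ extend to a frame of the bundle tangent to the source fibres. The proof of Lemma 3.2(a) shows that the transition matrix to the vector fields $z^{v_b}e_b^R$, and its inverse, extend smoothly to $z=0$. So the $z^{v_b}e_b^R$ also extend to a frame, which is right-invariant by continuity.

The sections $z^{v_b}e_b$ are the standard frame of $\delta_{\mathcal W}(A)$. Brackets and anchors agree for $z\ne0$, hence everywhere. Thus the Lie algebroid is $\delta_{\mathcal W}(A)$, and the fibre over $z=0$ integrates $\nu_{\mathcal W}(A)$. ∎

**Remark 6.2.** The restriction on degrees cannot be dropped. Let $A=TS^2\oplus\mathbb R$ be the integrable Lie algebroid defined by the area form $\omega$. Weight $S^2$ along itself, and place $TS^2$ in degree $0$ and $\mathbb R$ in degree $+1$. Then $\delta_{\mathcal W}(A)$ is the family of algebroids defined by $z\omega$. Its monodromy groups $4\pi z\mathbb Z$ are not uniformly discrete near $z=0$, so it is not integrable by the criterion of Crainic and Fernandes [CF].

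## 7. Outlook

Theorems 4.1 and 4.2 decide the integration problem for any given weighting. For the different question of when *all* weightings integrate along $H$, we have a necessary and sufficient condition only when $H$ is transitive. In general, Theorem 5.2 gives a sufficient condition, and the difficulty with a converse is that the spaces $E_n$ need not form a vector bundle.

**Problem 7.1.** Are conditions (a) and (b) of Theorem 5.3 equivalent for every $s$-connected Lie groupoid?
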